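\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\pd}{\mathrm{pd}\,}
\newcommand{\gl}{\mathrm{gl}\,}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\aaa}{\mathtt{a}}
\newcommand{\len}{\mathtt{l}}
\newcommand{\sla}{\mathtt{s}_\lambda}
\newcommand{\dla}{\mathtt{d}_\lambda}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}

\begin{document}

\title[Projective dimension of singular Verma modules]{Projective dimension of singular Verma modules:\\ a closed formula and its complexity}
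\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula, free of Kazhdan-Lusztig polynomials, for the projective dimension of every Verma module in every singular integral block of category $\cO$. It also determines the projective dimensions and graded lengths of all standard and costandard modules in parabolic-singular blocks. We then prove that computing these invariants is NP-hard, already in type $A$, and that it takes polynomial time if the singularity has bounded corank. As an application, we answer negatively a question of Coulembier and Mazorchuk on simple modules for maximal singularities.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Consider the BGG category $\cO$ of a complex semisimple Lie algebra $\fg$ with Weyl group $W$. In the principal block, the Verma module of highest weight $x\cdot 0$ has projective dimension $\len(x)$, the length of $x$. In a singular block, the projective dimension of Verma modules is not even monotone in the Bruhat order, and it has been an open problem to describe it.

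Let $\lambda$ be an integral dominant weight. Write $W_\lambda$ for its dot-stabiliser, $w_0^\lambda$ and $w_0$ for the longest elements of $W_\lambda$ and $W$, and $X_\lambda$ for the set of longest coset representatives for $W/W_\lambda$. Coulembier and Mazorchuk \cite{CM} reduced the projective dimensions and graded lengths of all structural modules in all parabolic-singular blocks $\cO^\mu_\lambda$ to Lusztig's $\aaa$-function and two further functions on $X_\lambda$,
\[
\dla(x)=\mathrm{pd}_{\cO_\lambda}\Delta(x\cdot\lambda)\quad\text{and}\quad
\sla(x)=\mathrm{pd}_{\cO_\lambda}L(x\cdot\lambda).
\]
The part of their main result which is governed by the first function reads as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\multicolumn{3}{c}{Standard and costandard modules in $\cO^\mu_\lambda$.}\\
\hline
module & projective dimension & graded length\\ \hline
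$\Delta^\mu(x\cdot\lambda)$ & $\dla(w_0^\mu x)-\len(w_0^\mu)$ &
$\mathtt{d}_\mu(w_0w_0^\lambda x^{-1})-\len(w_0^\lambda)$\\ \hline
$\nabla^\mu(x\cdot\lambda)$ & $\dla(w_0xw_0^\lambda)+\aaa(w_0w_0^\lambda)-2\aaa(w_0^\mu)$ &
$\mathtt{d}_\mu(w_0w_0^\lambda x^{-1})-\len(w_0^\lambda)$\\ \hline
\end{tabular}
\end{center}

The description of $\dla$ and $\sla$ is the main problem left open in \cite{CM}. For singular $\lambda$, the function $\dla$ is found there for hermitian symmetric pairs, for $\aaa(w_0w_0^\lambda)\le 2$ and for $\mathfrak{sl}(4)$. In other cases one has to compute Kazhdan-Lusztig (KL) polynomials. Later, Ko, Mazorchuk and Mr\dj en expressed $\sla$ through the structure constants of the KL basis, see \cite[Proposition~6.8]{KMM5}. In \cite[Subsection~10.1]{KMM6} they posed the problem for $\dla$ again, as a case of a problem on twisted projective modules. The function $\dla$ also enters the results of \cite{MPW}. We know of no general description of it that avoids the KL basis.

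Our first result, Theorem~\ref{thmformula}, gives one for all $\fg$, $\lambda$ and $x$:
\begin{equation}\label{eqintro}
\dla(x)=\max_{\nu\in W\cdot\lambda}\ \deg\sum_{\gamma:\lambda\to\nu}
(q^{-1}-q)^{\mathtt{f}(\gamma)}\,q^{-\mathtt{e}(\gamma)}.
\end{equation}
Here $\gamma$ runs over explicit walks in the orbit $W\cdot\lambda$, which follow one reduced expression of $xw_0^\lambda$, and $\mathtt{f}$, $\mathtt{e}$ count two kinds of steps. Up to normalisation, the sums are Deodhar's parabolic $R$-polynomials, see \cite{De1,De2}. Singular and parabolic $R$-polynomials were used in \cite{KM} to study extensions between Verma modules. What we add is that their degrees detect the projective dimension, and the proof of this is short.

One would prefer an answer as simple as $\len(x)$, or as the formula $\dla(x)=\aaa(xw_0^\lambda)$ which \cite{CM} proves for hermitian symmetric pairs. Our second and main result, Theorem~\ref{thmhard}, shows that this is too much to ask: \emph{computing $\dla(x)$ for $\mathfrak{sl}(N)$ is NP-hard}. Unless $\mathrm{P}=\mathrm{NP}$, this excludes every formula that can be evaluated in time polynomial in $N$. In particular, no expression of polynomial size in lengths, values of $\aaa$ and Robinson-Schensted shapes can work. We prove this by attaching, to each planar graph $G$ with degrees at most three, a Verma module whose projective dimension is the independence number of $G$ plus an explicit constant.

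The hardness requires many simple reflections outside $W_\lambda$. If their number is bounded, then Theorem~\ref{thmpoly} evaluates \eqref{eqintro} in polynomial time in all classical types. This covers all maximal singularities, hermitian or not.

Our results on $\sla$ are only partial. In the almost monotone blocks of \cite{CM}, formula \eqref{eqintro} determines $\sla$ as well. It also gives a negative answer to Question~(III) of \cite{CM}, see Proposition~\ref{propB3}. For $\sla$ in general, we have neither a closed formula nor a hardness result.

Section~\ref{sec2} recalls the results from the literature which we need. Formula \eqref{eqintro} and its applications are in Section~\ref{sec3}. Section~\ref{sec4} proves NP-hardness and Section~\ref{sec5} treats bounded corank. Section~\ref{sec6} lists the remaining problems.

\section{Preliminaries}\label{sec2}

We write $\mN=\{0,1,2,\dots\}$. The degree of a Laurent polynomial in $q$ is the largest exponent which occurs in it, and $\deg 0=-\infty$. References to sections of \cite{CM} follow the arXiv version.

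\subsection{Category $\cO$}\label{sec2.1}

Our notation is that of \cite{CM}. Blocks carry their Koszul grading from \cite{BGS,Ba}, and the variable $q$ records the degree. Standard and projective modules have their top in degree zero. The graded length $\gl M$ is the difference between the highest and the lowest degree of $M$. For a standard module, it is one less than the number of Loewy layers.

The table in the introduction is proved in \cite[Subsection~7.1]{CM}. By \cite[Subsections~7.2 and~8.2]{CM}, we also have
\begin{equation}\label{eqineq}
\sla(x)\ \ge\ \dla(w_0xw_0^\lambda)+\aaa(w_0w_0^\lambda),\qquad x\in X_\lambda.
\end{equation}
Equality holds if $\cO_\lambda$ is \emph{almost monotone}, that is, if $\dla(y)\le\dla(z)+1$ for all $y<z$ in $X_\lambda$.

\subsection{The Hecke module of a singular block}\label{sec2.2}

The Hecke algebra of $W$ over $\mZ[q,q^{-1}]$ has generators $H_s$ with $H_s^{-1}=H_s+q-q^{-1}$. It acts on the free module with basis $\{M_\nu\,|\,\nu\in W\cdot\lambda\}$ by
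\begin{equation}\label{eqaction}
H_sM_\nu=
\begin{cases}
M_{s\cdot\nu},& s\cdot\nu<\nu;\\
M_{s\cdot\nu}+(q^{-1}-q)M_\nu,& s\cdot\nu>\nu;\\
q^{-1}M_\nu,& s\cdot\nu=\nu.
\end{cases}
\end{equation}
The bar involution of this module sends $q$ to $q^{-1}$, fixes $M_\lambda$ and satisfies $\overline{H_sM}=H_s^{-1}\overline{M}$. The KL basis consists of the unique bar-invariant elements
\[
C_\nu\in M_\nu+\sum_\kappa q\mZ[q]M_\kappa,
\]
see \cite{De2} or \cite[Section~3]{So}. Identify $M_\nu$ with the class of $\Delta(\nu)$ in the graded Grothendieck group of $\cO_\lambda$. Then $C_\nu$ is the class of the projective cover $P(\nu)$, and Verma modules have linear projective resolutions, see \cite[Subsection~3.11]{BGS} and \cite[Subsection~2.4]{CM}. Therefore
\begin{equation}\label{eqKLV}
M_\nu=\sum_\kappa p_{\nu,\kappa}C_\kappa,\quad\text{where}\quad
p_{\nu,\kappa}=\sum_{i}(-q)^i\dim\Ext^i_{\cO_\lambda}(\Delta(\nu),L(\kappa)).
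\end{equation}

\subsection{Quantum Pl\"ucker coordinates}\label{sec2.3}

Fix $0<r<n$. Let $\Lambda$ be the $r$-th exterior power of the natural $U_q(\mathfrak{sl}(n))$-module, with its basis $e_I$ indexed by the $r$-subsets $I\subset\{1,\dots,n\}$. We use the coproduct with $F_i\mapsto 1\otimes F_i+F_i\otimes K_i$. Let $V_k\subset\Lambda^{\otimes k}$ be the simple submodule generated by $e_{\{1,\dots,r\}}^{\otimes k}$.

The \emph{quantum Grassmannian} is the algebra $\cA=\bigoplus_k V_k^*$, with multiplication dual to the inclusions $V_{k+l}\subset V_k\otimes V_l$. Denote by $[I]$ the basis of $V_1^*$ dual to $e_I$. The elements $[I]$ can be identified with the maximal minors of a quantum $r\times n$ matrix, see \cite{TT}. In particular, $\cA$ embeds in a skew field. Let $\mathbf{B}^*$ be the dual canonical basis of $\cA$. For an element $X$ in its $\mZ[q,q^{-1}]$-span, let $\deg X$ be the largest degree of a coefficient of $X$.

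For $a<b<c<d$ and an $(r-2)$-set $K$ containing none of them, write $Kab=K\cup\{a,b\}$, and so on. The quantum Pl\"ucker relation is
\begin{equation}\label{eqPlucker}
[Kac][Kbd]=q\,[Kab][Kcd]+q^{-1}[Kad][Kbc].
\end{equation}
Two $r$-sets $I$, $J$ are \emph{weakly separated} if there are no $a<b<c<d$ which lie alternately in $I\setminus J$ and in $J\setminus I$, starting with either set. Put
\[
\omega(I,J)=\max_{0\le t\le n}\bigl(|J\cap\{1,\dots,t\}|-|I\cap\{1,\dots,t\}|\bigr).
\]
For weakly separated $I$ and $J$, we have
\begin{equation}\label{eqLZ}
\omega(I,J)+\omega(J,I)=|I\setminus J|\quad\text{and}\quad
q^{-\omega(I,J)}[I][J]=q^{-\omega(J,I)}[J][I].
\end{equation}
The first identity holds because the function of $t$ in the definition of $\omega$, read cyclically, first increases and then decreases. The second one is due to Leclerc and Zelevinsky \cite{LZ}.

Now take $\fg=\mathfrak{sl}(rk)$ and $\mu$ with $W_\mu=S_r\times\dots\times S_r$. Given a tuple $\bI=(I_1,\dots,I_k)$ of $r$-sets, list $I_1$ in decreasing order, then $I_2$, and so on. This list is the $\rho$-shifted highest weight of a standard module $\Delta(\bI)$ in $\cO^\mu$, with top $L(\bI)$. The next lemma combines known results.

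\begin{lemma}\label{lemdict}
{\hspace{2mm}}
\begin{enumerate}[$($i$)$]
\item\label{dict1} We have $\gl\Delta(\bI)=\deg\,[I_1]\cdots[I_k]$.
\item\label{dict2} If $I_1,\dots,I_k$ are pairwise weakly separated, then
\[
q^{-\sum_{i<j}\omega(I_i,I_j)}[I_1]\cdots[I_k]\in\mathbf{B}^*.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_{\bI,\bJ}\in\mN[q]$ be the graded multiplicity of $L(\bJ)$ in $\Delta(\bI)$. The vectors
\[
b_\bJ=\sum_\bI d_{\bI,\bJ}\;e_{I_1}\otimes\dots\otimes e_{I_k}
\]
form the canonical basis of $\Lambda^{\otimes k}$. The projective cover of $L(\bJ)$ in $\cO^\mu$ is injective if and only if $\bJ$ is \emph{semistandard}, that is, $J_1,\dots,J_k$ are the columns of a semistandard tableau. For both facts see \cite[Sections~2 and~5]{BLW}. The $b_\bJ$ with $\bJ$ semistandard form the canonical basis of $V_k$, see \cite[Chapter~27]{Lu}. Hence, as in \cite{Br},
\[
[I_1]\cdots[I_k]=\sum_{\bJ\text{ semistandard}}d_{\bI,\bJ}\,b_\bJ^*.
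\]
The highest degree component of $\Delta(\bI)$ lies in the socle. By \cite{Ir}, all simple modules in this socle have injective projective covers. So $\max_\bJ\deg d_{\bI,\bJ}$ is attained at a semistandard $\bJ$, which gives claim~\eqref{dict1}.

In the situation of claim~\eqref{dict2}, the product specialises at $q=1$ to one dual canonical basis element, by \cite[Theorems~1(iii) and~2]{LNT}. Its coefficients lie in $\mN[q]$, so it equals $q^mb_\bJ^*$ for some $m$ and $\bJ$. It remains to find $m$.

Let $\bI'=(I_k,\dots,I_1)$. By \cite[Section~3]{Br}, the bar involution sends the monomial indexed by $\bI$ to $q^{-\sum_{i<j}|I_i\cap I_j|}$ times the image of the monomial indexed by $\bI'$ under the braiding of the longest permutation. This braiding acts on $V_k$ by $q^{r\binom{k}{2}}$. Thus bar-invariance of $b_\bJ$ gives $d_{\bI',\bJ}=q^{\delta-m}$, where $\delta=\sum_{i<j}|I_i\setminus I_j|$. The second identity in \eqref{eqLZ} now yields
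\[
\delta-m=m+\sum_{i<j}\bigl(\omega(I_j,I_i)-\omega(I_i,I_j)\bigr).
\]
By the first identity in \eqref{eqLZ}, this means $m=\sum_{i<j}\omega(I_i,I_j)$.
\end{proof}

\section{A closed formula for $\dla$}\label{sec3}

\subsection{Projective dimensions}

\begin{definition}\label{defwalk}
Let $x\in X_\lambda$ and fix a reduced expression $xw_0^\lambda=t_l\cdots t_2t_1$. A {\em walk} is a sequence $\gamma=(\nu_0,\dots,\nu_l)$ in $W\cdot\lambda$, with $\nu_0=\lambda$, such that each $i\ge 1$ satisfies
\[
\nu_i=t_i\cdot\nu_{i-1}\qquad\text{or}\qquad \nu_i=\nu_{i-1}>t_i\cdot\nu_{i-1}.
\]
Steps of the second kind are {\em folds}. Let $\mathtt{f}(\gamma)$ be the number of folds and $\mathtt{e}(\gamma)$ the number of $i$ with $t_i\cdot\nu_{i-1}=\nu_{i-1}$. For $\nu\in W\cdot\lambda$, set
\[
R_{x,\nu}=\sum_{\gamma\,:\,\nu_l=\nu}(q^{-1}-q)^{\mathtt{f}(\gamma)}\,q^{-\mathtt{e}(\gamma)}.
\]
\end{definition}

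Walks are a parabolic form of the distinguished subexpressions of \cite{De1}.

\begin{theorem}\label{thmformula}
Let $\lambda$ be integral dominant and $x\in X_\lambda$.
\begin{enumerate}[$($i$)$]
\item We have $\dla(x)=\max_{\nu}\deg R_{x,\nu}$.
\item For $d=\dla(x)$, the coefficient of $(-q)^d$ in $R_{x,\nu}$ is the multiplicity of $P(\nu)$ in the last term of a minimal projective resolution of $\Delta(x\cdot\lambda)$.
\end{enumerate}
\end{theorem}

Together with Subsection~\ref{sec2.1}, this has the following consequence.

\begin{corollary}
The table in the introduction and formula \eqref{eqintro} give the projective dimension and the graded length of every standard and costandard module in every block $\cO^\mu_\lambda$. If $\cO_\lambda$ is almost monotone, then
\[
\sla(x)=\aaa(w_0w_0^\lambda)+\max_\nu\deg R_{w_0xw_0^\lambda,\nu},\qquad x\in X_\lambda.
\]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thmformula}]
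From \eqref{eqaction} and $H_s\overline{M_\nu}=\overline{(H_s+q-q^{-1})M_\nu}$, we get
\begin{equation}\label{eqbaraction}
H_s\overline{M_\nu}=
\begin{cases}
\overline{M_{s\cdot\nu}}+(q^{-1}-q)\overline{M_\nu},& s\cdot\nu<\nu;\\
\overline{M_{s\cdot\nu}},& s\cdot\nu>\nu;\\
q^{-1}\overline{M_\nu},& s\cdot\nu=\nu.
\end{cases}
\end{equation}
As $xw_0^\lambda$ is shortest in its coset, we have $M_{x\cdot\lambda}=H_{t_l}\cdots H_{t_1}\overline{M_\lambda}$. Expanding this product by \eqref{eqbaraction} gives one term for each walk, so
\begin{equation}\label{eqR}
M_{x\cdot\lambda}=\sum_\nu R_{x,\nu}\,\overline{M_\nu}.
\end{equation}
On the other hand, $C_\kappa=\overline{C_\kappa}$ lies in $\overline{M_\kappa}+\sum_\nu q^{-1}\mZ[q^{-1}]\overline{M_\nu}$. Substituting this in \eqref{eqKLV} and comparing with \eqref{eqR}, we find
\[
R_{x,\nu}\ \in\ p_{x\cdot\lambda,\nu}+\sum_\kappa q^{-1}\mZ[q^{-1}]\;p_{x\cdot\lambda,\kappa}.
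\]
Since $d=\max_\kappa\deg p_{x\cdot\lambda,\kappa}$, the difference $R_{x,\nu}-p_{x\cdot\lambda,\nu}$ has degree less than $d$ for every $\nu$. Both claims follow.
\end{proof}

\begin{remark}\label{remcancel}{\rm
The sums cannot be replaced by their terms of largest degree. Take $\fg=\mathfrak{sl}(5)$, $w_0^\lambda=s_4$ and $x=w_0$. Then $l=9$, and we can choose a reduced expression in which $s_4$ occurs once. The constant walk contributes a term of degree $7$, whereas $\dla(w_0)=\aaa(w_0s_4)=6$ by \cite[Subsection~7.2]{CM}.}
\end{remark}

\subsection{Maximal singularities}

Question~(III) in \cite[Section~13]{CM} asks whether $\sla(x)=\aaa(w_0x)+\aaa(w_0w_0^\lambda)$ holds whenever $W_\lambda$ is a maximal parabolic subgroup.

\begin{proposition}\label{propB3}
Let $\fg$ be of type $B_3$, with $s_2s_3$ of order four. For $W_\lambda=\langle s_1,s_3\rangle$ and $x=w_0s_1s_2s_3s_2$, we have
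\[
\sla(x)>\aaa(w_0x)+\aaa(w_0w_0^\lambda).
\]
\end{proposition}

\begin{proof}
The element $w=w_0x=s_1s_2s_3s_2$ has a unique reduced expression, so $\aaa(w)=1$. It is shortest in $wW_\lambda$, so $x$ and $ww_0^\lambda$ lie in $X_\lambda$. We may take $\lambda+\rho=(1,1,0)$, where $s_3$ changes the sign of the last coordinate.

Consider a walk along $s_2,s_3,s_2,s_1$ which ends, in $\rho$-shifted coordinates, at $(1,0,-1)$. To produce the entry $-1$, its first two steps must be
\[
(1,1,0)\to(1,0,1)\to(1,0,-1).
\]
The third step must be a fold, since the fourth cannot change the last coordinate. Then the fourth step is a fold as well. The corresponding polynomial is $(q^{-1}-q)^2$, so $\dla(ww_0^\lambda)\ge 2$ by Theorem~\ref{thmformula}. Now apply \eqref{eqineq}.
\end{proof}

\section{Computing $\dla$ is NP-hard}\label{sec4}

\subsection{The result}

In all algorithmic statements, $\lambda$ is specified by the simple reflections in $W_\lambda$, and $x$ is given as a (signed) permutation.

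\begin{theorem}\label{thmhard}
Let $G$ be a planar graph with degrees at most three and independence number $\mathrm{ind}(G)$. In time polynomial in the size of $G$, one can construct integers $r$, $k$, $C$ and an element $x\in X_\lambda$, where $\fg=\mathfrak{sl}(rk)$ and $W_\lambda=S_r\times\dots\times S_r$, such that
\[
\dla(x)=C+\mathrm{ind}(G).
\]
Consequently, it is NP-hard to decide, given $N$, $\lambda$, $x$ and $D$, whether $\dla(x)\ge D$ for $\mathfrak{sl}(N)$.
\end{theorem}

We first record what this implies for related invariants.

\begin{corollary}
Each of the following is NP-hard to compute:
\begin{enumerate}[$($i$)$]
\item\label{cor1} the projective dimension of singular Verma modules, in each of the types $A$, $B$, $C$ and $D$;
\item\label{cor2} the projective dimension of singular dual Verma modules in type $A$;
\item\label{cor3} the Loewy length of generalised Verma modules in the principal block in type $A$;
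\item\label{cor4} the projective dimension of the twisted projective modules $\theta_y\Delta(x\cdot 0)$ in type $A$, where $\theta_y$ is an indecomposable projective functor.
\end{enumerate}
\end{corollary}

\begin{proof}
If $W_\lambda$ and $x$ lie in a parabolic subgroup $S_N\subset W$, then the walks in Definition~\ref{defwalk} are the same for $W$ as for $S_N$. This gives \eqref{cor1}. Claims \eqref{cor2} and \eqref{cor3} follow from the table in the introduction, since $\aaa(w_0w_0^\lambda)=r\binom{k}{2}$ for the weights in Theorem~\ref{thmhard}. Claim \eqref{cor4} holds because $\theta_{w_0^\lambda}\Delta(x\cdot 0)$ has projective dimension $\dla(x)$, see \cite[Subsection~10.1]{KMM6}.
\end{proof}

The proof of Theorem~\ref{thmhard} occupies the rest of the section. We construct products of Pl\"ucker coordinates whose expansion in $\mathbf{B}^*$ is a sum over spin configurations in the square lattice, with the energy of a configuration as the exponent of $q$. The computation is modelled on mutation in quantum cluster algebras \cite{BZ}, for a seed of the Grassmannian of the kind studied in \cite{Sc}. It uses only Subsection~\ref{sec2.3}.

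\subsection{A lattice of Pl\"ucker coordinates}\label{sec4.2}

Fix $m\ge 1$ and put $p=m+1$, $r=4p$ and $n=8p$. Divide $\{1,\dots,n\}$ into four consecutive \emph{windows} of length $2p$. Let $\Omega=\{-m,\dots,m\}^2$, and let $\Omega^\circ$ be the set of points whose four neighbours all lie in $\Omega$.

Take $v=(i,j)\in\Omega$ and $h\in\{-1,0,1,2\}$ with $i+j+h$ even. The vector
\[
u(v,h)=\tfrac12\,(i+j+h,\ i-j-h,\ -i-j+h,\ -i+j-h)
\]
has integer entries $u_1,\dots,u_4$, with sum zero and $|u_t|\le p$. Define $J(v,h)$ to be the $r$-set which consists of the first $p+u_t$ elements of the $t$-th window, for $t=1,\dots,4$.

\begin{lemma}\label{lemsets}
{\hspace{2mm}}
\begin{enumerate}[$($i$)$]
\item\label{sets1} If $v\ne v'$ and $|h-h'|\le 2$, then $J(v,h)$ and $J(v',h')$ are weakly separated.
\item\label{sets2} Let $v=(i,j)\in\Omega^\circ$ and $h\in\{0,1\}$ with $i+j+h$ odd. There are $K$ and $a<b<c<d$ such that
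\begin{align*}
J(v,h+1)&=Kac,& J(v+(1,0),h)&=Kab,& J(v+(0,1),h)&=Kad,\\
J(v,h-1)&=Kbd,& J(v-(1,0),h)&=Kcd,& J(v-(0,1),h)&=Kbc.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Inside each window, one of the two sets in claim~\eqref{sets1} contains the other. If they are not weakly separated, the four alternating elements therefore lie in four different windows. Then the entries of $\delta=u(v,h)-u(v',h')$ are non-zero and alternate in sign. As $\delta_1+\delta_3=-(\delta_2+\delta_4)=h-h'$, we get $\delta=\pm(1,-1,1,-1)$. But $v-v'=(\delta_1+\delta_2,\delta_1+\delta_4)$, so $v=v'$, a contradiction.

For claim~\eqref{sets2}, subtract $u(v,h+1)-(1,0,1,0)$ from the six vectors $u$. For the first row we obtain $(1,0,1,0)$, $(1,1,0,0)$, $(1,0,0,1)$, and for the second row $(0,1,0,1)$, $(0,0,1,1)$, $(0,1,1,0)$. So we can take for $K$ the intersection of the six sets, and for $a,b,c,d$ the first elements outside $K$ in the four windows.
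\end{proof}

Call $v=(i,j)$ even or odd according to the parity of $i+j$, and put $\eta_v=(-1)^{i+j}$. Define
\[
(J_v,J'_v)=
\begin{cases}
(J(v,0),J(v,2)),& v\text{ even};\\
(J(v,1),J(v,-1)),& v\text{ odd};
\end{cases}
\qquad z_v=[J_v],\quad z'_v=[J'_v].
\]
By Lemma~\ref{lemsets}\eqref{sets1}, both $J_v$ and $J'_v$ are weakly separated from $J_{v'}$ for all $v'\neq v$.

Let $\mathbf{e}_v$ be the standard basis of $\mZ^\Omega$, and extend $\omega(\mathbf{e}_v,\mathbf{e}_{v'})=\omega(J_v,J_{v'})$ to a bilinear form on $\mZ^\Omega$. Order $\Omega$ lexicographically. For $g\in\mZ^\Omega$, with coordinates $g(v)$, we set
\[
z^g=q^{-\sum_{v<v'}g(v)g(v')\,\omega(J_v,J_{v'})}\prod_{v\in\Omega}z_v^{g(v)}.
\]
The product is taken in increasing order, in a skew field containing $\cA$. From \eqref{eqLZ} and Lemma~\ref{lemdict}\eqref{dict2} we obtain
\begin{equation}\label{eqtorus}
z^gz^{g'}=q^{\omega(g,g')}z^{g+g'},\qquad\text{and}\qquad z^g\in\mathbf{B}^*\ \text{ if } g\in\mN^\Omega.
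\end{equation}
For $v\in\Omega^\circ$, put
\begin{align*}
g_v^+&=\mathbf{e}_{v+(1,0)}+\mathbf{e}_{v-(1,0)},& y_v&=g_v^+-g_v^-,\\
g_v^-&=\mathbf{e}_{v+(0,1)}+\mathbf{e}_{v-(0,1)},& g_v&=g_v^--\mathbf{e}_v.
\end{align*}

\begin{lemma}\label{lemmut}
For $v\in\Omega^\circ$ and $v'\in\Omega$, we have:
\begin{enumerate}[$($i$)$]
\item\label{mut1} $z'_v=z^{g_v}+z^{g_v+y_v}$;
\item\label{mut2} $\omega(y_v,\mathbf{e}_{v'})=-\omega(\mathbf{e}_{v'},y_v)=\eta_v\,\delta_{v,v'}$;
\item\label{mut3} if $v'\in\Omega^\circ$, then $\omega(y_v,y_{v'})=-\omega(y_{v'},y_v)$. This number is $\pm1$ if $v$ and $v'$ are neighbours, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lemsets}\eqref{sets2}. Since $\omega(Kab,Kcd)=0$ and $\omega(Kad,Kbc)=1$, the right-hand side of \eqref{eqPlucker} equals
\[
Z=q\,z^{g_v^+}+z^{g_v^-}.
\]
If $v$ is even, then $J_v=Kbd$ and $z'_vz_v=Z$. The definition of $\omega$ gives
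\begin{equation}\label{eqeven}
\omega(g_v^+,\mathbf{e}_v)=1,\qquad \omega(g_v^-,\mathbf{e}_v)=0.
\end{equation}
If $v$ is odd, then $J_v=Kac$ and $z_vz'_v=Z$. In this case
\begin{equation}\label{eqodd}
\omega(\mathbf{e}_v,g_v^+)=1,\qquad \omega(\mathbf{e}_v,g_v^-)=0.
\end{equation}
Multiplying $Z$ by $z_v^{-1}$ on the appropriate side and using \eqref{eqtorus} proves claim~\eqref{mut1}.

By the first identity in \eqref{eqLZ}, the sum $\omega(y_v,\mathbf{e}_{v'})+\omega(\mathbf{e}_{v'},y_v)$ equals
\[
|J_{v'}\setminus Kab|+|J_{v'}\setminus Kcd|-|J_{v'}\setminus Kad|-|J_{v'}\setminus Kbc|=0.
\]
For $v'=v$, claim~\eqref{mut2} now follows from \eqref{eqeven} and \eqref{eqodd}. Let $v'\ne v$. By \eqref{eqLZ}, both $z_v$ and $z'_v$ are eigenvectors for conjugation by $z_{v'}$, hence so is $Z$. The two summands of $Z$ are eigenvectors as well, with eigenvalues
\[
q^{\omega(\mathbf{e}_{v'},g_v^\pm)-\omega(g_v^\pm,\mathbf{e}_{v'})}.
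\]
These eigenvalues must agree, so $\omega(y_v,\mathbf{e}_{v'})=\omega(\mathbf{e}_{v'},y_v)$. As the sum of these two numbers is zero, both vanish. This proves claim~\eqref{mut2}.

Claim~\eqref{mut2} shows that $\omega(y_v,y_{v'})=-\omega(y_{v'},y_v)=\eta_v\,y_{v'}(v)$, which gives claim~\eqref{mut3}.
\end{proof}

\subsection{Graded length as a quadratic maximum}

\begin{proposition}\label{propQ}
Let $\Gamma\subset\Omega^\circ$ be non-empty, with any total order $\prec$, and let $f_v\in\mZ$ for $v\in\Gamma$. For $\epsilon\in\{0,1\}^\Gamma$, put
\[
Q(\epsilon)=\sum_{v\prec v'}\omega(y_v,y_{v'})\,\epsilon_v\epsilon_{v'}+\sum_v f_v\epsilon_v.
\]
In time polynomial in $m+\max_v|f_v|$, one can construct a tuple $\bI$ of $r$-sets and an integer $C_0$ such that $\gl\Delta(\bI)=C_0+\max_\epsilon Q(\epsilon)$.
\end{proposition}

\begin{proof}
For $v\in\Gamma$, let
\[
l_v=\sum_{v'\succ v}g_{v'}(v)-\sum_{v'\prec v}g_{v'}(v).
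\]
Only the two vertical neighbours of $v$ can contribute, so $|l_v|\le 2$. Define $\alpha,\beta\in\mN^\Omega$, supported on $\Gamma$, by
\[
\alpha(v)=|f_v|+3,\qquad \beta(v)=\alpha(v)+\eta_vf_v-l_v.
\]
Consider $X=z^\alpha\bigl(\prod_{v\in\Gamma}z'_v\bigr)z^\beta$, with the middle product ordered by $\prec$. By the definition of $z^\alpha$ and $z^\beta$, we have $X=q^{-C_1}[I_1]\cdots[I_k]$ for an explicit integer $C_1$ and an explicit tuple $\bI$ of polynomial length.

By Lemma~\ref{lemmut}\eqref{mut1} and \eqref{eqtorus}, we have
\begin{equation}\label{eqX}
X=\sum_{\epsilon\in\{0,1\}^\Gamma}q^{E(\epsilon)}\;z^{\alpha+\beta+\sum_v(g_v+\epsilon_vy_v)}.
\end{equation}
Here $E(\epsilon)$ is the sum of $\omega(g,g')$ over all pairs in which $g$ precedes $g'$ in the list $\alpha$, $(g_v+\epsilon_vy_v)_{v\in\Gamma}$, $\beta$. Lemma~\ref{lemmut}\eqref{mut2} gives
\[
E(\epsilon)-E(0)=\sum_{v\prec v'}\omega(y_v,y_{v'})\,\epsilon_v\epsilon_{v'}
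+\sum_v\eta_v\bigl(\beta(v)-\alpha(v)+l_v\bigr)\epsilon_v=Q(\epsilon).
\]
We have $g_v+\epsilon_vy_v+\mathbf{e}_v\in\mN^\Omega$ and $\alpha(v)\ge1$ for all $v\in\Gamma$. So every exponent of $z$ in \eqref{eqX} lies in $\mN^\Omega$, and every monomial there belongs to $\mathbf{B}^*$. The coefficients are powers of $q$, so nothing cancels. Hence $\deg X=E(0)+\max Q$, and Lemma~\ref{lemdict}\eqref{dict1} gives the claim with $C_0=C_1+E(0)$.
\end{proof}

\subsection{Planar graphs}

The last step adapts Barahona's idea \cite{Bar} of encoding independent sets in a planar Ising model with an external field. We cannot choose the couplings freely, but the order $\prec$ gives enough control over their signs.

\begin{proof}[Proof of Theorem~\ref{thmhard}]
In polynomial time, $G$ can be drawn in a square grid of polynomial size, with vertices as lattice points and edges as internally disjoint lattice paths, see \cite{Va,TaT}. Dilate the drawing by the factor three. Let $\Gamma$ be the set of lattice points on it, and choose $m$ with $\Gamma\subset\Omega^\circ$. Two points of $\Gamma$ are now neighbours only if they are consecutive on one of the paths. We call such a pair a \emph{link}. Every path has at least two interior points.

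Order $\Gamma$ by listing first the vertices of $G$, and then the interior points of each path consecutively along the path. For a link $\ell=\{v\prec v'\}$, put $c_\ell=\omega(y_v,y_{v'})$. By Lemma~\ref{lemmut}\eqref{mut3}, we have $c_\ell=\pm1$, and only links contribute to the quadratic part of $Q$. Exchanging the first two interior points of a path in the order changes the sign of the link between them, and no other sign. We may therefore assume that
\begin{equation}\label{eqsign}
\prod_{\ell\text{ on the path}}c_\ell=-1\qquad\text{for every path.}
\end{equation}

Let $n_v$ be the number of links containing $v$. Set
\[
f_v=1-\tfrac12\sum_{\ell\ni v}(1+c_\ell),
\]
which is an integer with $|f_v|\le 2$. Call a link $\ell=\{v,v'\}$ \emph{broken} by $\epsilon$ if $c_\ell(-1)^{\epsilon_v+\epsilon_{v'}}=-1$. The indicator function of this condition is
\[
\tfrac12(1-c_\ell)+c_\ell(\epsilon_v+\epsilon_{v'}-2\epsilon_v\epsilon_{v'}).
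\]
Let $B(\epsilon)$ be the number of broken links and $n_-$ the number of links with $c_\ell=-1$. Summing over all links, we obtain
\[
Q(\epsilon)=\tfrac12n_--\tfrac12B(\epsilon)+\sum_{v\in\Gamma}\bigl(1-\tfrac12n_v\bigr)\epsilon_v.
\]
Interior points of paths have $n_v=2$, so they do not contribute to the last sum.

Fix $\epsilon$ on the vertices of $G$, and consider the path of an edge $vv'$. By \eqref{eqsign}, it has an odd number of broken links exactly when $\epsilon_v=\epsilon_{v'}$. The interior values can be chosen one after another so that no link is broken, except possibly the last one. The least number of broken links on this path is therefore $1-\epsilon_v-\epsilon_{v'}+2\epsilon_v\epsilon_{v'}$. Writing $V(G)$ and $E(G)$ for the sets of vertices and edges, we conclude that
\[
\max Q=\tfrac12\bigl(n_--|E(G)|\bigr)+
\max_{\epsilon\in\{0,1\}^{V(G)}}\Bigl(\sum_{v\in V(G)}\epsilon_v-\sum_{vv'\in E(G)}\epsilon_v\epsilon_{v'}\Bigr).
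\]
The last maximum is $\mathrm{ind}(G)$. Indeed, if $\epsilon_v=\epsilon_{v'}=1$ for an edge $vv'$, then changing $\epsilon_v$ to $0$ does not decrease the expression.

Proposition~\ref{propQ} thus provides $\bI$ such that $\gl\Delta(\bI)$ is $\mathrm{ind}(G)$ plus a known integer. Sorting the highest weight gives $\Delta(\bI)=\Delta^\mu(y\cdot\nu)$, with $\nu$ dominant and $y\in X_\nu$. By the table in the introduction,
\[
\mathtt{d}_\mu(w_0w_0^\nu y^{-1})=\gl\Delta(\bI)+\len(w_0^\nu).
\]
So we can take $\lambda=\mu$ and $x=w_0w_0^\nu y^{-1}$. Finally, deciding whether $\mathrm{ind}(G)$ is at least a given number is NP-complete for planar graphs with degrees at most three, by \cite{GJ}.
\end{proof}

\section{Singularities of bounded corank}\label{sec5}

The \emph{corank} of $\lambda$ is the number of simple reflections outside $W_\lambda$. Already for corank one, the orbit $W\cdot\lambda$ can have exponential size.

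\begin{theorem}\label{thmpoly}
Fix $c\in\mN$. For $\fg$ simple of classical type and $\lambda$ of corank at most $c$, the number $\dla(x)$ can be computed in time polynomial in the rank of $\fg$.
\end{theorem}

Write weights in the usual coordinates, so that $W$ acts by (signed) permutations of $n$ entries. Walks depend only on $W_\lambda$, so we may assume that the entries of $\lambda+\rho$ are bounded in terms of $c$. These entries and their negatives form a set $\Sigma$ of size $\sigma\le 2c+2$.

Let $V$ be the free $\mZ[q,q^{-1}]$-module with basis $\Sigma$. Identify $\overline{M_\nu}$ with the pure tensor in $V^{\otimes n}$ given by the entries of $\nu+\rho$. Formula \eqref{eqbaraction} defines $H_s$ on all of $V^{\otimes n}$, as an operator on at most two neighbouring factors. By \eqref{eqR}, the non-zero coefficients of the tensor $M_{x\cdot\lambda}$ are among the $R_{x,\nu}$.

\begin{lemma}\label{lemrank}
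Specialise $q$ to a non-zero element of a field. For $\nu\in W\cdot\lambda$ and $0<j<n$, the tensor $M_\nu\in V^{\otimes j}\otimes V^{\otimes(n-j)}$, viewed as a matrix, has rank at most $(n+1)^{\sigma^2}$.
\end{lemma}

\begin{proof}
If $i<j$ and $s_i\cdot\nu>\nu$, then $M_\nu=H_{s_i}M_{s_i\cdot\nu}$, and $H_{s_i}$ acts only on $V^{\otimes j}$. We may therefore assume that the first $j$ entries of $\nu+\rho$ weakly decrease. Their positions form at most $\sigma$ runs of equal entries.

If $i$ and $i+1$ lie in one run, then $H_{s_i}M_\nu=q^{-1}M_\nu$. By \eqref{eqbaraction}, the row of $M_\nu$ indexed by a word $(a_1,\dots,a_j)$ with $a_i>a_{i+1}$ is then $q^{-1}$ times the row in which these two letters are exchanged. So the row space is spanned by the rows whose words are sorted within each run. There are at most $(n+1)^\sigma$ sorted words for each run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmpoly}]
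Put $l=\len(xw_0^\lambda)\le n^2$. By Theorem~\ref{thmformula}, the Laurent polynomial $S=\sum_\nu R_{x,\nu}^2$ has degree $2\dla(x)$, since leading coefficients of squares are positive. By \eqref{eqbaraction}, its exponents lie in $[-2l,2l]$ and its coefficients have absolute value at most $9^l$. By interpolation and the Chinese remainder theorem, it suffices to evaluate $S$ at $q=1,\dots,4l+1$ modulo each of the first $4l+2$ primes greater than $4l+1$. Fix such a prime field $\Bbbk$ and such a value of $q$.

We use the standard representation of tensors by matrix products, see \cite{Ni,Vi}. The coefficient of a word $(a_1,\dots,a_n)$ is stored as
\[
A_1(a_1)A_2(a_2)\cdots A_n(a_n),
\]
where $A_j(a)$ is a $D_{j-1}\times D_j$ matrix over $\Bbbk$ and $D_0=D_n=1$. For $M_\lambda$ we can take all $D_j=1$. An operator on two neighbouring factors is a sum of at most $\sigma^2$ product operators. So applying $H_s$ multiplies at most one $D_j$ by at most $\sigma^2$.

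A representation can be compressed by Gaussian elimination. First, for increasing $j$, replace $\Bbbk^{D_j}$ by the span of the rows $A_1(a_1)\cdots A_j(a_j)$. This span is computed from the previous one and the $\sigma$ matrices $A_j(a)$. Then do the same, for decreasing $j$, with the columns $A_{j+1}(a_{j+1})\cdots A_n(a_n)$. Afterwards both the rows and the columns span, so $D_j$ is the rank of the tensor in $V^{\otimes j}\otimes V^{\otimes(n-j)}$.

Apply $H_{t_1},\dots,H_{t_l}$ to $M_\lambda$, compressing after each step. Every intermediate tensor is of the form $M_\nu$, so all $D_j$ stay polynomial in $n$ by Lemma~\ref{lemrank}. From the final representation we obtain the required value as
\[
S=\prod_{j=1}^n\Bigl(\sum_{a\in\Sigma}A_j(a)\otimes A_j(a)\Bigr).\qedhere
\]
\end{proof}

\section{Open questions}\label{sec6}

We have not been able to settle the following.
\begin{enumerate}[(I)]
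\item Is $\sla$ NP-hard to compute? By Koszul duality, this concerns the graded length of projective modules in $\cO^\mu$. Section~\ref{sec4} controls $\Delta(\bI)$, but not the other standard subquotients of its projective cover.
\item Does the problem in Theorem~\ref{thmhard} belong to NP? This would follow from a version of \eqref{eqintro} without the cancellations of Remark~\ref{remcancel}.
\item In view of Proposition~\ref{propB3}, what is $\sla$ for maximal singularities which are not of hermitian type?
\end{enumerate}

\begin{thebibliography}{KMM2}

\bibitem[Ba]{Ba} E.~Backelin. Koszul duality for parabolic and singular category $\cO$. Represent. Theory {\bf 3} (1999), 139--152.

\bibitem[Bar]{Bar} F.~Barahona. On the computational complexity of Ising spin glass models. J. Phys. A {\bf 15} (1982), 3241--3253.

\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg, W.~Soergel. Koszul duality patterns in representation theory. J. Amer. Math. Soc. {\bf 9} (1996), 473--527.

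\bibitem[BZ]{BZ} A.~Berenstein, A.~Zelevinsky. Quantum cluster algebras. Adv. Math. {\bf 195} (2005), 405--455.

\bibitem[Br]{Br} J.~Brundan. Dual canonical bases and Kazhdan-Lusztig polynomials. J. Algebra {\bf 306} (2006), 17--46.

\bibitem[BLW]{BLW} J.~Brundan, I.~Losev, B.~Webster. Tensor product categorifications and the super Kazhdan-Lusztig conjecture. arXiv:1310.0349.

\bibitem[CM]{CM} K.~Coulembier, V.~Mazorchuk. Some homological properties of category $\cO$. IV. arXiv:1509.04391.

\bibitem[De1]{De1} V.~Deodhar. On some geometric aspects of Bruhat orderings. I. Invent. Math. {\bf 79} (1985), 499--511.

\bibitem[De2]{De2} V.~Deodhar. On some geometric aspects of Bruhat orderings. II. J. Algebra {\bf 111} (1987), 483--506.

\bibitem[GJ]{GJ} M.~Garey, D.~Johnson. The rectilinear Steiner tree problem is NP-complete. SIAM J. Appl. Math. {\bf 32} (1977), 826--834.

\bibitem[Ir]{Ir} R.~Irving. Projective modules in the category $\cO_S$: self-duality. Trans. Amer. Math. Soc. {\bf 291} (1985), 701--732.

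\bibitem[KM]{KM} H.~Ko, V.~Mazorchuk. Graded extensions of Verma modules. arXiv:2210.15312.

\bibitem[KMM1]{KMM5} H.~Ko, V.~Mazorchuk, R.~Mr\dj en. Some homological properties of category $\cO$, V. arXiv:2007.00342. Addendum and corrigendum by H.~Ko and V.~Mazorchuk, arXiv:2611.12892.

\bibitem[KMM2]{KMM6} H.~Ko, V.~Mazorchuk, R.~Mr\dj en. Some homological properties of category $\cO$, VI. arXiv:2101.05550.

\bibitem[LNT]{LNT} B.~Leclerc, M.~Nazarov, J.-Y.~Thibon. Induced representations of affine Hecke algebras and canonical bases of quantum groups. arXiv:math/0011074.

\bibitem[LZ]{LZ} B.~Leclerc, A.~Zelevinsky. Quasicommuting families of quantum Pl\"ucker coordinates. Amer. Math. Soc. Transl. Ser. 2 {\bf 181} (1998), 85--108.

\bibitem[Lu]{Lu} G.~Lusztig. Introduction to quantum groups. Birkh\"auser, 1993.

\bibitem[MPW]{MPW} V.~Mazorchuk, E.~Persson Westin. Essential orders on stratified algebras with duality and $\mathcal{S}$-subcategories in $\cO$. arXiv:2011.11492.

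\bibitem[Ni]{Ni} N.~Nisan. Lower bounds for non-commutative computation. Proc. 23rd ACM STOC (1991), 410--418.

\bibitem[Sc]{Sc} J.~Scott. Grassmannians and cluster algebras. Proc. London Math. Soc. {\bf 92} (2006), 345--380.

\bibitem[So]{So} W.~Soergel. Kazhdan-Lusztig polynomials and a combinatoric for tilting modules. Represent. Theory {\bf 1} (1997), 83--114.

\bibitem[TT]{TT} E.~Taft, J.~Towber. Quantum deformation of flag schemes and Grassmann schemes. I. J. Algebra {\bf 142} (1991), 1--36.

\bibitem[TaT]{TaT} R.~Tamassia, I.~Tollis. Planar grid embedding in linear time. IEEE Trans. Circuits Systems {\bf 36} (1989), 1230--1234.

\bibitem[Va]{Va} L.~Valiant. Universality considerations in VLSI circuits. IEEE Trans. Comput. {\bf 30} (1981), 135--140.

\bibitem[Vi]{Vi} G.~Vidal. Efficient classical simulation of slightly entangled quantum computations. Phys. Rev. Lett. {\bf 91} (2003), 147902.

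\end{thebibliography}

\end{document}
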